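# A one-step proof of Fasen's point process theorem for generalized Ornstein–Uhlenbeck processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fasen (2010) proved Poisson cluster convergence for the interval maxima of a generalized Ornstein–Uhlenbeck process and for the increments of its integral. We give one elementary proof of both statements. Deleting the first observation from the Laplace functional gives a difference equation, and coupling two starting points shows that this equation is asymptotically linear. The proof uses no blocks, anticlustering condition, multivariate regular variation or limit theorem for dependent sequences. It also dispenses with Fasen's mixing hypothesis.

## 1. The theorem

Let $(\xi,\eta,L)$ be a Lévy process independent of $V_0$, where $\eta$ is a subordinator and $-L$ is not. Put
$$U_t=e^{-\xi_t},\qquad W_t=U_t\int_0^te^{\xi_{s-}}\,d\eta_s,\qquad V_t(v)=U_tv+W_t,\qquad V_t=V_t(V_0).$$
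Fix $h>0$. We use the following hypotheses of Fasen [7].

- **(A)** $V$ is positive and stationary, and $P(V_0>x)\sim cx^{-\alpha}$ with $c,\alpha>0$.
- **(B)** $EU_1^\alpha=1$, and $EU_1^d+EW_{h_0}^d<\infty$ for some $d>\alpha$ and $h_0>0$.
- **(C)** Condition (B) holds, and $E\big|\int_0^h\sqrt{U_{t-}}\,dL_t\big|^q<\infty$ for $q=2\max(1,d)$.

Her condition (C) contains further moment assumptions, which we do not need. We treat two cases together.

| Case | Hypotheses | $X_k$ | $R_k$ | $\gamma$ |
|---|---|---|---|---|
| (a) | (A), (B) | $\sup_{(k-1)h\le t\le kh}V_t$ | $\sup_{(k-1)h\le t\le kh}U_t$ | $1$ |
| (b) | (A), (C) | $\int_{(k-1)h}^{kh}\sqrt{V_{t-}}\,dL_t$ | $\int_{(k-1)h}^{kh}\sqrt{U_{t-}}\,dL_t$ | $1/2$ |

Set $\kappa=\alpha/\gamma$. Choose $a_n$ with $nP(V_0>a_n)\to1$, so that $a_n^\alpha\sim cn$.

**Theorem 1.** Suppose $\xi\not\equiv0$. Let $\langle y\rangle$ mean either $y^+$ throughout or $|y|$ throughout. Then
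$$\theta=E\Big(\langle R_1\rangle^\kappa-\sup_{j\ge2}\langle R_j\rangle^\kappa\Big)^+$$
lies in $(0,\infty)$, and, as point processes on $[0,\infty)\times([-\infty,\infty]\setminus\{0\})$,
$$N_n=\sum_{k\ge1}\delta_{(k/n,\;X_k/a_n^\gamma)}\ \Longrightarrow\ N=\sum_{i\ge1}\sum_{j\ge0}\delta_{(s_i,\;P_iQ_{ij})}.$$
Here $\sum_i\delta_{(s_i,P_i)}$ is Poisson with intensity $dt\times\theta\kappa y^{-\kappa-1}dy$ on $[0,\infty)\times(0,\infty)$. The clusters $\sum_j\delta_{Q_{ij}}$ are i.i.d., independent of this Poisson process, and almost surely determined by $N$. Every $Q_{ij}$ is nonzero, and $\max_j\langle Q_{ij}\rangle=1$. In case (a), $0<Q_{ij}\le1$ and
$$\theta=h\,E\Big(\sup_{0\le s\le1}e^{-\alpha\xi_s}-\sup_{s\ge1}e^{-\alpha\xi_s}\Big)^+.$$

With $\langle y\rangle=y^+$, this is the main theorem of [7], Theorem 4.1, with the same intensities and without its mixing hypothesis $\mathcal A$.

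The printed statement has two side clauses: exactly one $Q_{ij}$ in each cluster equals $1$, and in case (b) also $Q_{ij}\ge-1$. Both are false in general. Section 5 gives counterexamples and shows that our clusters satisfy these clauses whenever they can hold.

The case $\xi\equiv0$ is trivial. Stationarity forces $\eta\equiv0$, so $X_k=V_0^\gamma R_k$ with i.i.d. $R_k\in L^{d/\gamma}$. Then $\theta=0$ and $N_n\Rightarrow0$.

### Previous proofs

Fasen first proves functional and multivariate regular variation. She then checks an anticlustering condition separately in the two cases, assumes mixing, and applies the theorem of Davis and Hsing [6].

The simplest later route I know uses the tail process of Basrak and Segers [2] and the complete convergence theorem of Basrak and Tafro [3]. It still requires joint regular variation, anticlustering and asymptotic independence of growing blocks, followed by the general theorem. For recursions, block independence can be derived from a spectral gap (Guivarc'h and Le Page [8]) or from coupling (Matsui, Mikosch and Wintenberger [12]). These arguments retain the block scheme.

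### What is new

Section 3 replaces all three verifications, and the general theorem, by one short computation. Its only tail input is the one-dimensional hypothesis (A). Sections 2–4 contain the whole proof of Theorem 1. Section 6 is an application to sample autocovariances.

The difference equation is a Laplace functional analogue of the comparison of hitting and return times by Hirata, Saussol and Vaienti [9]; see also Zweimüller [17]. Section 4 uses two known devices, both proved here: the tilted backward walk, as in [8], and telescoping around the first maximum, as in Planinić and Soulier [13].

### Standard facts used

- Convergence of Laplace functionals is equivalent to weak convergence of point processes [15, Proposition 3.19].
- $E|L_1|^q<\infty$ if the Lévy measure of $L$ integrates $|z|^q$ over $|z|>1$ [16, Theorem 25.3].
- If $q\ge2$ and $E|L_1|^q<\infty$, then $E|\int_0^h\zeta\,dL|^q\le KE\sup_{t\le h}|\zeta_t|^q$ for left-continuous adapted $\zeta$. This is a form of Kunita's inequality; see [1, §4.4] or [14, Lemma 4.1].
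- The stochastic integral of the left limits of a càdlàg adapted process is a fixed measurable function of the integrand and integrator paths [10].

By the last fact, $X_k$ is a fixed measurable function of $V_{(k-1)h}$ and the driving increments on $[(k-1)h,kh]$. We write $X_k(v)$ for its value when the process starts at $v\ge0$, using the same noise for every $v$. The letter $K$ denotes constants that may change from line to line.

## 2. Moment estimates

**Lemma 2.** We have $E|R_1|^{d/\gamma}<\infty$, and for $v,v'\ge0$,
$$E|X_1(v)-X_1(v')|^{d/\gamma}\le K|v-v'|^d,\qquad E|X_1(v)-v^\gamma R_1|^{d/\gamma}\le K.$$

*Proof.* Take a multiple $T\ge h$ of $h_0$. Iterating the affine recursion shows that $V_T(1)\in L^d$. Choose $\delta>0$ with $P(\inf_{t\le T}U_t>\delta)\ge1/2$. Since $V_T(1)\ge V_t(1)U_T/U_t$, the strong Markov property at the first passage above $y$ gives
$$P\Big(\sup_{t\le T}V_t(1)>y\Big)\le2P(V_T(1)>\delta y).$$
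Thus $\sup_{t\le h}(U_t+W_t)\in L^d$. Also,
$$|V_t(v)^\gamma-V_t(v')^\gamma|\le(|v-v'|U_t)^\gamma,\qquad |V_t(v)^\gamma-(vU_t)^\gamma|\le W_t^\gamma.$$
This proves case (a). It proves case (b) once we know that
$$E\Big|\int_0^h\zeta\,dL\Big|^{2d}\le KE(\zeta^*)^{2d},\qquad \zeta^*=\sup_{t\le h}|\zeta_t|.\tag{1}$$

First we show that (C) implies $E|L_1|^q<\infty$. We may assume that $L$ has jumps of modulus greater than $1$. Condition on there being exactly one in $(0,h]$. Its uniform time $\tau$, the jump $(x,z)$ of $(\xi,L)$, and the process $(\xi^\circ,L^\circ)$ with that jump removed are independent. With $Y^\circ=\int\sqrt{U^\circ_-}\,dL^\circ$,
$$R_1=Y^\circ_\tau+\sqrt{U^\circ_\tau}\,\big(z+c_\tau e^{-x/2}\big),\qquad c_\tau=\frac{Y^\circ_h-Y^\circ_\tau}{\sqrt{U^\circ_\tau}}.$$
By Fubini's theorem, for almost every path and almost every $\tau$, the variable $z+c_\tau e^{-x/2}$ is in $L^q$ of the jump law. The set $\{b\in\mathbb R:z+be^{-x/2}\in L^q\}$ is affine, hence closed, and $c_\tau\to0$ as $\tau\uparrow h$. So $z\in L^q$, and $E|L_1|^q<\infty$.

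If $2d=q$, then (1) is Kunita's inequality. Otherwise we use Lenglart's truncation argument. Clipping $\zeta$ to $[-y,y]$ gives
$$P\Big(\Big|\int_0^h\zeta\,dL\Big|>y\Big)\le P(\zeta^*>y)+Ky^{-q}E(\zeta^*\wedge y)^q,$$
and integrating against $y^{2d-1}dy$ yields (1). ∎

Let $0<p<\alpha$. Since $EU_h^\alpha=1$ and $U_h\not\equiv1$, strict concavity gives $\rho=EU_h^p<1$. Note that $V_t(v)-V_t(v')=(v-v')U_t$. Applying Lemma 2 conditionally at time $(j-1)h$, with Jensen's and Markov's inequalities, we get
$$E|X_j(v)-X_j(v')|^{p/\gamma}\le K\rho^j|v-v'|^p,\tag{2}$$
$$X_j(v)/v^\gamma\to R_j\quad\text{in probability as }v\to\infty,\tag{3}$$
$$P(|X_j(v)|>y^\gamma)\le K_j(1+v^d)y^{-d}.\tag{4}$$
Similarly $E|R_j|^{p/\gamma}\le K\rho^j$, so $R_j\to0$ almost surely. By (4) and (A), $P(|X_1|>y)\le Ky^{-\kappa}$.

## 3. The Laplace functional

Let $f\ge0$ be bounded and Lipschitz, with $f(t,y)=0$ when $|y|\le\varepsilon$ or $t\ge T$, where $T$ is an integer. Such test functions suffice. Indeed, they approximate any nonnegative continuous function of compact support uniformly, with supports in a fixed compact set, and $EN_n$ is bounded on compact sets.

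Define
$$g(t,x)=E\Big[\big(1-e^{-f(t,x^\gamma R_1)}\big)e^{-\sum_{j\ge2}f(t,x^\gamma R_j)}\Big],\qquad \psi(t)=\int_0^\infty g(t,x)\,\alpha x^{-\alpha-1}dx.$$
Since $g\le\min(1,Kx^d)$ and $R_j\to0$, the function $\psi$ is bounded and continuous.

**Proposition 3.** $Ee^{-N_n(f)}\to\exp\big(-\int_0^T\psi(t)\,dt\big)$.

*Proof.* For $k\ge0$, write $F_j=f\big((k+j)/n,X_j(v)/a_n^\gamma\big)$. Suppressing $n$, put
$$u_k(v)=Ee^{-\sum_{j\ge1}F_j},\qquad g_k(v)=E\big[(1-e^{-F_1})e^{-\sum_{j\ge2}F_j}\big],\qquad \ell_k=Eu_k(V_0).$$
We want the limit of $\ell_0$, and we know that $\ell_{nT}=1$. Stationarity gives the exact identity
$$\ell_{k+1}-\ell_k=Eg_k(V_0).\tag{5}$$
Since $0\le g_k(v)\le P(|X_1(v)|>\varepsilon a_n^\gamma)$, this difference lies in $[0,K/n]$.

*Step 1: a small starting point is forgotten.* Fix $0<p<\min(\alpha,\gamma)$. Then $f$ is Hölder of order $p/\gamma$. Summing (2) over $j$ gives $|u_k(v)-u_k(v')|\le K|v-v'|^p/a_n^p$. Averaging $v'$ over the law of $V_0$, we obtain, uniformly in $k$ and $n$,
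$$|u_k(v)-\ell_k|\le K(1+v^p)/a_n^p.\tag{6}$$

*Step 2: a large starting point contributes one independent cluster.* Consider any subsequence, with $k=k(n)$, along which $k/n\to t$ and $\ell_k\to\ell$. We claim that
$$g_k(v_n)\to\ell\,g(t,x)\quad\text{whenever }v_n/a_n\to x\in(0,\infty).\tag{7}$$
For fixed $m$, the Markov property gives
$$g_k(v_n)=E\big[(1-e^{-F_1})\,e^{-F_2-\dots-F_m}\,u_{k+m}(V_{mh}(v_n))\big].$$
By (6), replacing the last factor by $\ell_{k+m}$ costs at most
$$K\big(1+v_n^p\rho^m+EW_{mh}^p\big)/a_n^p\ \longrightarrow\ Kx^p\rho^m.$$
Moreover $\ell_{k+m}\to\ell$, and $F_j\to f(t,x^\gamma R_j)$ in probability by (3). Letting $n\to\infty$ and then $m\to\infty$ proves (7).

*Step 3: integrate over the starting point.* On $(\delta,\infty)$, the finite measures $nP(V_0/a_n\in dx)$ converge weakly to $\alpha x^{-\alpha-1}dx$. The functions $g_k(a_n\,\cdot)$ are bounded by $1$ and converge continuously by (7). Hence
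$$nE[g_k(V_0);V_0>\delta a_n]\to\ell\int_\delta^\infty g(t,x)\,\alpha x^{-\alpha-1}dx.$$
By (4) and (A),
$$nE[g_k(V_0);V_0\le\delta a_n]\le Kna_n^{-d}\,E[1+V_0^d;V_0\le\delta a_n]\le K\delta^{d-\alpha}+o(1).$$
Letting $\delta\downarrow0$ in (5), we find $n(\ell_{k+1}-\ell_k)\to\ell\psi(t)$.

Every sequence $k(n)\le nT$ has a subsequence of the kind considered. Therefore, uniformly in $0\le k<nT$,
$$\ell_k=e^{-\psi(k/n)/n}\,\ell_{k+1}+o(1/n).$$
Iterating from $\ell_{nT}=1$ proves the proposition. ∎

## 4. The clusters

It remains to recognize the limit as the Laplace functional of $N$.

Put $A_j=U_{jh}/U_{(j-1)h}$ and $C_j=R_j/U_{(j-1)h}^\gamma$ for $j\ge1$. These pairs are i.i.d. Adjoin independent pairs $(A_j,C_j)$, $j\le0$, each with the law of $(A_1,C_1)$ under the probability $A_1^\alpha\,dP$. Extend $R$ to $\mathbb Z$ by
$$\Pi_0=1,\qquad \Pi_j=A_j\Pi_{j-1},\qquad R_j=\Pi_{j-1}^\gamma C_j.$$
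We need three properties of this sequence.

**Shift invariance.** If $\Lambda\ge0$ is measurable and homogeneous of degree $\kappa$, then
$$E\Lambda\big((R_{j+1})_j\big)=E\Lambda\big((R_j)_j\big).\tag{8}$$
Indeed, $(R_{j+1})_j$ is $A_1^\gamma$ times the sequence built from the shifted pairs. Homogeneity produces the factor $A_1^\alpha$, which tilts the one pair that moves from index $1$ to index $0$.

**Decay.** For $j\le0$ and $0<p<\alpha$,
$$E|R_j|^{p/\gamma}=E\big[A_1^{\alpha-p}|C_1|^{p/\gamma}\big]\,\big(EA_1^{\alpha-p}\big)^{|j|}.$$
The first factor is finite by Hölder's inequality, and $EA_1^{\alpha-p}<1$. So $R_j\to0$ almost surely at both ends.

**Infinitely many positive terms.** It suffices to show $P(R_1>0)>0$, which is clear in case (a). In case (b), put $Y=\int\sqrt{U_-}\,dL$. Its increments on the grid of mesh $h/m$ are positive multiples of i.i.d. copies of $Y_{h/m}$. Hence $P(R_1>0)\ge P(Y_{h/m}>0)^m$. If the left side vanished, $Y$ would be nonincreasing on every such grid, and so everywhere. Then $L=\int U_-^{-1/2}dY$ would be nonincreasing, which is excluded.

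Consequently $M=\max_{j\in\mathbb Z}\langle R_j\rangle$ is positive and is attained at a first index $J$.

Let $G\ge0$ be a finite measurable function of one-sided null sequences, homogeneous of degree $\kappa$. Suppose $G_i=G(R_i,R_{i+1},\dots)$ decreases to $0$ as $i$ increases, and write $G_{-\infty}=\lim_{i\to-\infty}G_i$. Splitting according to $J$, shifting by (8), and telescoping gives
$$E[G_1-G_2]=\sum_{i\in\mathbb Z}E[G_1-G_2;J=i]=\sum_{i\in\mathbb Z}E[G_{1-i}-G_{2-i};J=0]=E[G_{-\infty};J=0].\tag{9}$$

First take $G_i=\sup_{j\ge i}\langle R_j\rangle^\kappa$. Then (9) says $\theta=E[M^\kappa;J=0]$. By definition $\theta\le E|R_1|^\kappa<\infty$. By (8), $E[M^\kappa;J=i]=\theta$ for every $i$, so $\theta>0$. Define
$$Q=(R_j/M)_{j\in\mathbb Z}\quad\text{under the probability}\quad\theta^{-1}M^\kappa\mathbf 1_{\{J=0\}}\,dP.\tag{10}$$

Next take
$$G_i=\int_0^\infty\Big(1-e^{-\sum_{j\ge i}f(t,yR_j)}\Big)\kappa y^{-\kappa-1}dy\ \le\ \varepsilon^{-\kappa}\sup_{j\ge i}|R_j|^\kappa.$$
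The substitution $y=x^\gamma$ shows that $\psi(t)=E[G_1-G_2]$. So (9) and (10) give
$$\psi(t)=\theta\int_0^\infty E\Big[1-e^{-\sum_jf(t,yQ_j)}\Big]\kappa y^{-\kappa-1}dy.$$
By the exponential formula for a marked Poisson process, $\exp(-\int\psi)$ is the Laplace functional of $N$ with cluster law (10). This process is locally finite because $\psi$ is bounded and $Q_j\to0$. Proposition 3 now gives $N_n\Rightarrow N$.

Each cluster has infinitely many nonzero entries, which we list as $Q_{i0},Q_{i1},\dots$. The times $s_i$ are distinct, and $P_i$ is the largest value of $\langle y\rangle$ among the points $(s_i,y)$ of $N$. Thus $N$ determines the clusters.

Finally, in case (a), put $S_t=\sup_{s\ge t}U_s^\alpha$, so that $\theta=\theta(h)=E(S_0-S_h)$. Independent stationary increments give
$$\theta(h+h')=\theta(h)+EU_h^\alpha\cdot\theta(h')=\theta(h)+\theta(h').$$
A monotone additive function is linear, so $\theta(h)=h\theta(1)$. This completes the proof of Theorem 1. ∎

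## 5. The two side clauses

Take $\langle y\rangle=y^+$. Since $N$ determines its clusters, every representation with maximal entry $1$ has the cluster law given by (10). So whenever a side clause of [7, Theorem 4.1] is true, it is true of our clusters.

**Proposition 4.** Exactly one entry of $Q$ equals $1$ in case (a) if $\xi$ is not a driftless compound Poisson process. The same holds in case (b) if the law of $R_1$ has no positive atom.

*Proof.* For each $i$, the law of $(A_j,C_j)_{j\ge i}$ is equivalent to the untilted product law. It therefore suffices to show $P(R_1=\max_{j\ge2}R_j)=0$. In case (b) this follows because the maximum is positive and $C_j$ is independent of $(R_1,\Pi_{j-1})$.

In case (a) we use the classical fact that a Lévy process which is not compound Poisson reaches its infimum, as a value or left limit, at only one time; see [4, Proposition VI.4] or [16, §49]. Here $\xi_t\to\infty$, so there is such a time $\sigma$, and a tie forces $\sigma=h$. For $t>0$,
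$$P(\sigma=t)=P(\xi_t\le\xi_s\text{ for all }s\le t)\;P(\xi_s\ge0\text{ for all }s).$$
This is nonincreasing in $t$ and vanishes outside a countable set. Hence it vanishes for every $t>0$. ∎

**Ties can occur.** Let $(\xi,\eta)$ be compound Poisson of rate $1$, with jumps $(Z,1)$ where $Z\sim N(1,1)$. Let $L_t=t$. All of Fasen's moment conditions hold with $\alpha=2$, and (A) holds by [11, Theorem 4.5].

Given the number of jumps in $(0,nh]$, the lengths of the intervals of constancy of $V$ are exchangeable and independent of its successive values. For $n>3$, the interval carrying the maximum is therefore longer than $3h$ with probability $e^{-3h}$. On that event the two largest of $X_1,\dots,X_n$ coincide, in both cases. By the portmanteau theorem, the two highest points of $N$ over $[0,1]$ coincide with probability at least $e^{-3h}$. The $P_i$ are distinct, so this is a tie at the top of one cluster.

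**The bound $Q_{ij}\ge-1$ can fail.** In Nelson's model [7, Example 2.3], $L$ is a Brownian motion independent of $(\xi,\eta)$. In case (b), $R_1$ is conditionally Gaussian, so it has no atoms and the $|R_j|$ are distinct. The point of $N$ of largest modulus over $[0,1]$ is thus unique. By symmetry it is negative with probability $1/2$. But $|Q_{ij}|\le1=\max_jQ_{ij}$ would force it to be positive.

One may therefore keep Fasen's intensity, or keep $|Q_{ij}|\le1$ by taking $\langle y\rangle=|y|$. Theorem 1 provides both versions.

Both examples satisfy Fasen's mixing hypothesis. For the second, see [7, Example 3.5]. In the first, the chain $(V_{kh})$ has a transition component with a strictly positive density on $(0,\infty)$, and it is aperiodic. Being stationary, it is strongly mixing, and hence so is $(X_k)$.

## 6. Application to sample autocovariances

This section is not needed for Theorem 1. We now also allow $X_k=V_{kh}$ under (A) and (B), with $\gamma=1$ and $R_k=U_{kh}$. Lemma 2, Proposition 3 and the construction (10) apply unchanged.

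**Corollary 5.** Suppose $\xi\not\equiv0$, and put $Y_k=(X_kX_{k+l})_{0\le l\le r}$. If $\kappa<2$, then $a_n^{-2\gamma}\sum_{k\le n}Y_k$ converges in law to a $\kappa/2$-stable vector. If $2<\kappa<4$, the same holds for $a_n^{-2\gamma}\sum_{k\le n}(Y_k-EY_1)$.

These are the stable limits in [7, Theorems 4.8 and 4.10], without mixing, the assumption $d>4$, or condition (4.9) there. The proof follows the truncation scheme of [6].

*Proof.* Put $Z_k=(X_k,\dots,X_{k+r})/a_n^\gamma$. Sections 3 and 4 apply to these windows with one change. In Step 2, delete $F_{m-r+1},\dots,F_m$ before using the Markov property. By (3) and $R_j\to0$, the cost vanishes as $n\to\infty$ and then $m\to\infty$. Thus, with clusters indexed as in (10),
$$\sum_k\delta_{(k/n,Z_k)}\Rightarrow\sum_i\sum_{j\in\mathbb Z}\delta_{(s_i,\;P_i(Q_{ij},\dots,Q_{i,j+r}))}.$$
Let $\pi(z)=(z_0z_l)_{0\le l\le r}$. Let $\pi_\varepsilon$ be $\pi$ applied after clipping each coordinate to $[-\varepsilon,\varepsilon]$. By continuous mapping, $B_{n,\varepsilon}=\sum_{k\le n}(\pi-\pi_\varepsilon)(Z_k)$ converges in law to the corresponding sum $B_\varepsilon$ over the limit points with $s_i\le1$.

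To bound the remainder, put $D=|Z_1|+(1+V_{(r+1)h})^\gamma/a_n^\gamma$. Then $nP(D>y)\le Ky^{-\kappa}$ for all $y>0$. If $\kappa<2$, this gives
$$E\sum_{k\le n}|\pi_\varepsilon(Z_k)|\le KnE(D\wedge\varepsilon)^2\le K\varepsilon^{2-\kappa}.$$

If $2<\kappa<4$, use (2) with $p=2\gamma<\alpha$. Since $|\pi_\varepsilon(z)-\pi_\varepsilon(z')|\le K(|z|+|z'|)|z-z'|$, the Cauchy–Schwarz inequality gives
$$|E\pi_\varepsilon(Z_j(v))-E\pi_\varepsilon(Z_j)|\le K\rho^{j/2}(1+v)^{2\gamma}/a_n^{2\gamma}.$$
By the Markov property at time $(r+1)h$, each coordinate of $\pi_\varepsilon(Z_k)$ has covariance at lag $j+r$ bounded in modulus by
$$K\rho^{j/2}E[(D\wedge\varepsilon)^2D^2]\le K\rho^{j/2}\varepsilon^{4-\kappa}/n.$$
Lags up to $r$ contribute at most $K\varepsilon^{4-\kappa}/n$, by Cauchy–Schwarz. So each coordinate of $\sum_{k\le n}\pi_\varepsilon(Z_k)$ has variance at most $K\varepsilon^{4-\kappa}$, for every $\varepsilon>0$.

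In this second case, $B_{n,\varepsilon}-B_{n,b}$ is therefore bounded in $L^2$ for fixed $b>\varepsilon$, while $E|B_{n,b}|\le Kb^{2-\kappa}$. Hence $(B_{n,\varepsilon})_n$ is uniformly integrable and $EB_{n,\varepsilon}\to EB_\varepsilon$. We center all the sums in this case.

In both cases the remainder tends to $0$ in $L^1$ as $\varepsilon\downarrow0$, uniformly in $n$. By completeness of the Prokhorov metric [5], the full sums converge to a vector $S$, and $B_\varepsilon\Rightarrow S$ as $\varepsilon\downarrow0$.

Superposing $m$ independent copies of the Poisson process is equivalent to multiplying the $P_i$ by $m^{1/\kappa}$. So a sum of $m$ independent copies of $B_\varepsilon$ has the law of $m^{2/\kappa}B_{\varepsilon m^{-1/\kappa}}$. Letting $\varepsilon\downarrow0$ shows that $S$ is $\kappa/2$-stable. ∎

For $\kappa<2$, the zeroth coordinate of $S$ has the law of $\sum_{s_i\le1}\sum_jP_i^2Q_{ij}^2>0$, so the autocorrelation limits follow by continuous mapping. For $2<\kappa<4$ they follow by the delta method. The Gaussian cases $\kappa>4$ in [7] are direct applications of the central limit theorem for mixing sequences, and we do not revisit them.
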